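\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Mean Field Analysis of Deep Networks with Gaussian Weights:\\ A Law of Large Numbers and Its Breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neural networks are trained with many hidden units and many iterations of stochastic gradient descent. For one hidden layer, a law of large numbers describes this regime on every finite time interval. This paper asks whether the same is true of deep nonlinear networks with Gaussian weights of the usual size, in the feature learning scaling and without added noise. We prove a law of large numbers at any depth. It holds for short times when the widths are equal, and for all times when each layer is much wider than the one before. We then prove that at equal widths the restriction on time cannot be removed in general. There is a network with two trained hidden layers of width $N$, fixed output weights, bounded $C^2$ activations, bounded data and a fixed i.i.d.\ initialization, whose prediction after $2N$ iterations has no limit as $N\to\infty$. The cause is a cascade through ever smaller groups of neurons which is completed in finite time.
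\end{abstract}

\section{Introduction}

The neural networks used in applications are wide and deep, and they are trained for a very large number of iterations. Much of their theory, and the practice of tuning a large model on a small one, rests on the belief that training settles down to a deterministic limit as the width grows. This paper proves that belief in two regimes and shows that it is false in general.

For one hidden layer the question is settled. Sirignano and Spiliopoulos \cite{SS} let the width and the number of stochastic gradient descent (SGD) iterations grow together. They proved that the empirical measure of the parameters converges, on every finite time interval, to the solution of a nonlinear partial differential equation; see also \cite{MMN,CB,RV}. The extensions to deep networks in \cite{SSdeep,AOY,NP} divide each layer by its width, so that independent fluctuations of the initial weights average out.

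These fluctuations survive under the usual initialization, whose variance is inversely proportional to the width. The scaling in which all layers then learn features is the maximal update parametrization of Yang and Hu \cite{YH}; see \cite{YSB} for unequal widths. Its infinite-width limit exists for any \emph{fixed} number of iterations \cite{TP3,YH}. Continuous-time equations were derived by physical arguments in \cite{BP}. Chizat, Colombo, Fern\'andez-Real and Figalli \cite{CCFF} ask whether there is a well-posed continuous-time limit, and prove that there is one for linear activations. For residual networks, quantitative limits after a bounded number of iterations are proved in \cite{CCM}; see also \cite{CCM2}, whose description by Gaussian initial weights is close in spirit to our case of rapidly increasing widths. To our knowledge, the case of nonlinear fully connected networks trained by plain SGD for a growing number of iterations has been open in both directions.

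Consider a network with $L$ hidden layers of widths $N_1,\dots,N_L$. On $\R^{N_\ell}$ we use the inner product $\langle u,v\rangle=N_\ell^{-1}\sum_iu_iv_i$ and its norm $\|\cdot\|$. Operator norms and adjoints refer to these inner products, and $u\otimes v$ is the map $z\mapsto\langle v,z\rangle u$. The parameters are $\theta=(w,W^2,\dots,W^L,c)$, and for $x\in\R^d$,
\begin{equation}
z^1=wx,\qquad h^\ell=\sigma_\ell(z^\ell),\qquad z^{\ell}=W^{\ell}h^{\ell-1},\qquad g_\theta(x)=\langle c,h^L\rangle .
\end{equation}
The backward signals are
\[
p^L=c,\qquad \delta^\ell=\sigma_\ell'(z^\ell)p^\ell,\qquad p^{\ell-1}=(W^\ell)^*\delta^\ell,
\]
where products of vectors are taken coordinatewise. SGD for the squared loss, with step size $\eta$ and layerwise rates $\alpha_\ell\ge0$, is
\begin{equation}\label{SGD}
\begin{aligned}
\theta_{k+1}&=\theta_k+\eta B(\theta_k;x_k,y_k),\\
B(\theta;x,y)&=(y-g_\theta(x))\Big(\alpha_1\delta^1x^\top,\ (\alpha_\ell\,\delta^\ell\otimes h^{\ell-1})_{\ell=2}^L,\ \alpha_{L+1}h^L\Big).
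\end{aligned}
\end{equation}
For $L=1$ and $\eta=1/N_1$ this is the algorithm of \cite{SS}. We set $\theta(t)=\theta_{\lfloor t/\eta\rfloor}$ and write $g^N_t$ and $z^\ell_t$ for the corresponding output and preactivations. The value $\eta=0$ is allowed and stands for the gradient flow $\dot\theta=\int B\,d\pi$.

\begin{assumption}\label{A}
We require the following.
\begin{itemize}
\item Each $\sigma_\ell$ is in $C^2_b(\R)$: it is bounded, with two bounded continuous derivatives.
\item The samples $(x_k,y_k)$ are i.i.d.\ with a law $\pi$ of bounded support. We fix a closed ball $\mathcal X$ containing all inputs.
\item The initial parameters are independent of each other and of the data. The rows of $w_0$ are i.i.d.\ with finite second moment, and the entries of $c_0$ are i.i.d.\ sub-Gaussian; both laws are fixed. The matrix $W^\ell_0=G^\ell$ has i.i.d.\ $\mathcal N(0,1/N_{\ell-1})$ entries.
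\item The limit is taken with $N_1\to\infty$, $N_{\ell-1}/N_\ell\to\rho_\ell\in[0,1]$ and $\eta\to0$.
\end{itemize}
\end{assumption}

There are two main results. Theorem \ref{LLN} is the law of large numbers, and Theorem \ref{Fail} is its breakdown. Wasserstein distances are denoted by $\mathcal W_1$ and $\mathcal W_2$.

\begin{theorem}\label{LLN}
Let Assumption \ref{A} hold. For each $T<\infty$ there is $\rho_*(T)\in(0,1]$, equal to $1$ for all sufficiently small $T$, with the following property. If $\max_\ell\rho_\ell\le\rho_*(T)$, there is a deterministic function $\bar g$ such that
\[
\sup_{t\le T,\ x\in\mathcal X}|g^N_t(x)-\bar g_t(x)|\to0\quad\text{in probability}.
\]
Moreover, for each layer $\ell$ and all $(t_1,x_1),\dots,(t_q,x_q)\in[0,T]\times\mathcal X$, the empirical measure
\begin{equation}\label{Emp}
\frac1{N_\ell}\sum_{i=1}^{N_\ell}\delta_{(z^\ell_{t_1,i}(x_1),\dots,z^\ell_{t_q,i}(x_q))}
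\end{equation}
converges in probability, in $\mathcal W_2$, to a deterministic measure. The limits do not depend on the step sizes. They are the vanishing-step limits of the recursion (\ref{SE})--(\ref{Ker}).
\end{theorem}

In particular, if $N_{\ell-1}/N_\ell\to0$ for every $\ell$, however slowly, the law of large numbers holds on every finite time interval.

\begin{corollary}\label{Chaos}
In the setting of Theorem \ref{LLN}, any fixed number of neurons in one layer are asymptotically independent, each with the limit of (\ref{Emp}) as its law.
\end{corollary}

\begin{theorem}\label{Fail}
Let $L=2$, $d=1$, $N_1=N_2=N$, $\sigma_2(z)=1-\cos z$, $c_0\equiv1$, $\alpha_1=\alpha_2=1$ and $\alpha_3=0$. There are an activation $\sigma_1$, a data law $\pi$ and a law for $w_0$ satisfying Assumption \ref{A}, an input $x_*$, a number $g_*>0$ and widths $N(n)\to\infty$ with the following property. For any step sizes $0\le\eta\le1/N$,
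\[
\lim_{n\to\infty,\ n\ \mathrm{even}}\mathbb P\big[g^{N(n)}_2(x_*)\ge2g_*\big]=1,\qquad
\lim_{n\to\infty,\ n\ \mathrm{odd}}\mathbb P\big[g^{N(n)}_2(x_*)\le g_*\big]=1 .
\]
Hence the prediction $g^N_2(x_*)$ does not converge as $N\to\infty$, even in distribution.
\end{theorem}

\begin{remark}
The example trains both hidden layers and keeps the output weights fixed. Its first activation is designed for the purpose, and its data law and first-layer law have countable support. It shows that no law of large numbers holds for all times under Assumption \ref{A}. It does not decide particular cases at equal widths, such as $\tanh$ with a Gaussian first layer and trained output weights, for which we obtain only short times.
\end{remark}

\subsection{Insights from the Law of Large Numbers and Its Breakdown}
\begin{itemize}
\item Depth changes the answer. With one hidden layer, bounded smooth activations and bounded data, the limit exists for all times. With two hidden layers it need not exist, already in the scaling $\eta=1/N$.
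\item The shape of the network matters. Keep the data, activations and initial laws of Theorem \ref{Fail}, but make the second layer sufficiently wider than the first. Then the prediction at time $2$ converges.
\item The breakdown is not an explosion. The loss, the operator norms of the weights and the mean square of the gradients all stay bounded (Lemma \ref{Apriori}). What grows is the backward signal received by a few neurons.
\end{itemize}

\subsection{Overview of the Proof}
Section \ref{S2} proves a stability estimate that depends only on the tails of the backward signals. Section \ref{S3} identifies the infinite-width limit at a fixed step size, by the Gaussian conditioning method of \cite{Bolt,BM,TP3}. Section \ref{S4} bounds the tails uniformly in the step size. The strategy of discretizing time and bounding response kernels follows \cite{CCMo}, where the vector field is globally Lipschitz; ours is not. Section \ref{S5} constructs the example. A cascade through infinitely many scales in finite time is an old idea in fluid mechanics \cite{Lorenz}, and the idea of building one from circuit elements is borrowed from \cite{Tao}. The logic of our circuit is that of Thomson's lamp \cite{Thomson}. Section \ref{S6} assembles the proofs and Section \ref{S7} concludes.

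\section{A Priori Bounds and Stability}\label{S2}

In Sections \ref{S2}--\ref{S4}, the constant $C$ depends only on $T$, $L$, the activations, the rates, the initial laws and the bound on the data. Parameters are compared in the Hilbert norm
\[
|\theta-\theta'|^2=\|w-w'\|^2+\sum_\ell\|W^\ell-W'^\ell\|_{HS}^2+\|c-c'\|^2,
\]
where $\|w\|^2$ is the mean squared length of the rows. Let $\mathcal A$ be the event that $\|G^\ell\|_{op}\le3$ for all $\ell$ and $\|w_0\|+\|c_0\|\le C$. Its probability tends to one (Appendix \ref{AppA}).

\begin{lemma}\label{Apriori}
On $\mathcal A$, the quantities $\|c\|$, $\|w\|$, $\|W^\ell\|_{op}$, $\|p^\ell\|$, $|g|$ and $|B|$ are at most $C$ up to time $T$. This holds for SGD and for full-batch gradient descent with any step size in $[0,1]$, and for any data obeying the same bound.
\end{lemma}
\begin{proof}
Since $|g|\le C\|c\|$, the norm $\|c\|$ grows at rate at most $C(1+\|c\|)$, so it is bounded. If $W^{\ell+1},\dots,W^L$ are bounded, then so is $p^\ell$. The weights of layer $\ell$ then move with bounded speed in the norm $|\cdot|$. Descend from $\ell=L$ to $\ell=1$.
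\end{proof}

\begin{lemma}\label{Stab}
Let $\theta,\theta'$ obey these bounds. Put $e=|\theta-\theta'|+|x-x'|+|y-y'|$, and use primes for quantities computed from $(\theta',x',y')$. Then $\|z^\ell-z'^\ell\|+|g-g'|\le Ce$, and for all $M\ge1$,
\[
|B-B'|\le CMe+C\sum_\ell\big\|(|p'^\ell|-M)_+\big\| .
\]
\end{lemma}
\begin{proof}
The first bound follows by induction on $\ell$. For the second, $\sigma_\ell'$ is bounded and Lipschitz, so
\[
\|\delta^\ell-\delta'^\ell\|\le C\|p^\ell-p'^\ell\|+CM\|z^\ell-z'^\ell\|+C\|(|p'^\ell|-M)_+\| .
\]
Also $\|p^{\ell-1}-p'^{\ell-1}\|\le C\|\delta^\ell-\delta'^\ell\|+Ce$. Descend from $\ell=L$. The factor $M$ multiplies only forward differences, so it appears to the first power.
\end{proof}

\section{Identification of the Limit}\label{S3}

Fix a step $\Delta\in(0,1]$ and a finitely supported law $\pi'=\sum_a\pi_a\delta_{(x_a,y_a)}$ obeying the bound on the data. Zero weights are allowed and represent test inputs. The \emph{reference scheme} is
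\[
\theta'_0=\theta_0,\qquad \theta'_{n+1}=\theta'_n+\Delta\sum_a\pi_aB(\theta'_n;x_a,y_a),\qquad n\Delta\le T.
\]
A subscript $na$ denotes evaluation at $\theta'_n$ and $x_a$. The limit is described by scalar random variables, one family for each layer, which satisfy
\begin{equation}\label{SE}
z^\ell_{na}=\zeta^\ell_{na}+\sum_{m<n,\,b}K^\ell_{na,mb}\,\delta^\ell_{mb},\qquad
p^\ell_{na}=\xi^\ell_{na}+\sum_{m\le n,\,b}H^\ell_{na,mb}\,h^\ell_{mb},
\end{equation}
with $h^\ell=\sigma_\ell(z^\ell)$ and $\delta^\ell=\sigma'_\ell(z^\ell)p^\ell$. Here $\zeta^1_{na}=w_0\cdot x_a$ and $\xi^L_{na}=c_0$. The other families $\zeta^\ell,\xi^\ell$ are centered Gaussian, independent of each other and of $w_0,c_0$, with
\[
\E[\zeta^\ell_{na}\zeta^\ell_{mb}]=\E[h^{\ell-1}_{na}h^{\ell-1}_{mb}],\qquad
\E[\xi^\ell_{na}\xi^\ell_{mb}]=\rho_{\ell+1}\E[\delta^{\ell+1}_{na}\delta^{\ell+1}_{mb}].
\]
Put $\bar g_{mb}=\E[p^L_{mb}h^L_{mb}]$ and $r_{mb}=\Delta\pi_b(y_b-\bar g_{mb})$. The kernels are
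\begin{equation}\label{Ker}
\begin{aligned}
K^\ell_{na,mb}&=\alpha_\ell r_{mb}\,\E[h^{\ell-1}_{na}h^{\ell-1}_{mb}]+\rho_\ell\,\E\big[\partial h^{\ell-1}_{na}/\partial\xi^{\ell-1}_{mb}\big],\\
H^\ell_{na,mb}&=1_{m<n}\,\alpha_{\ell+1}r_{mb}\,\E[\delta^{\ell+1}_{na}\delta^{\ell+1}_{mb}]+\E\big[\partial\delta^{\ell+1}_{na}/\partial\zeta^{\ell+1}_{mb}\big],
\end{aligned}
\end{equation}
except that $K^1_{na,mb}=\alpha_1r_{mb}\,x_a\cdot x_b$ and $H^L_{na,mb}=1_{m<n}\alpha_{L+1}r_{mb}$. In the derivatives, (\ref{SE}) is regarded as a function of the free variables $\zeta,\xi$ with the kernels held fixed. At each $n$, the recursion runs up through the layers and then down.

\begin{lemma}\label{Ident}
In each layer, the empirical law of the coordinates of $(z^\ell_{na},p^\ell_{na})_{n,a}$ converges in probability, in $\mathcal W_2$, to the law defined by (\ref{SE}). Also $g_{\theta'_n}(x_a)\to\bar g_{na}$ in probability.
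\end{lemma}

Results of this kind are known for positive width ratios \cite{TP3,YH}. We give a proof because we also need $\rho_\ell=0$.

\begin{proof}
Write $W^\ell$ as $G^\ell$ plus its finitely many rank-one updates. The scheme then consists of finitely many operations of three kinds:
\begin{itemize}
\item coordinatewise continuous maps of linear growth;
\item linear combinations whose coefficients are continuous functions of inner products;
\item multiplication by $G^\ell$ or $(G^\ell)^*$.
\end{itemize}
The first two kinds preserve $\mathcal W_2$ convergence of joint empirical laws. Along convergent sequences, all three turn a perturbation of norm $o(1)$ into one of norm $o(1)$.

Fix $G=G^\ell$ and $\rho=\rho_\ell$. Let $h_s$ and $\delta_s$ be the vectors to which $G$ and $G^*$ have been applied so far, and use the same letters for their limits. We show by induction that, in the limit,
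\begin{equation}\label{IJ}
Gh=Ih+\sqrt\rho\,J^*h,\qquad G^*\delta=\sqrt\rho\,J\delta+I^*\delta .
\end{equation}
Here $I$ and $J$ are linear $L^2$ isometries from the spans of the $h_s$ and of the $\delta_s$ onto centered Gaussian families in layers $\ell$ and $\ell-1$. The variable $I^*\delta$ is the element of the span of the $h_s$ with $\E[h_sI^*\delta]=\E[\delta\,Ih_s]$ for all $s$, and $J^*$ is defined likewise. Each extension of $I$ or $J$ will use a new independent Gaussian variable. It therefore does not change $I^*$ or $J^*$ on the variables already built.

Suppose the limit of a new input $h$ lies in the span of the earlier ones. Then we replace $Gh$ by the corresponding combination of the $Gh_s$, at a cost of $o(1)$, and we do the same for $G^*$. We may thus assume that the limiting Gram matrices are invertible.

Decompose $h=\sum a_sh_s+h_\perp$ orthogonally, and let $\Pi$ be the projection on the span of the $\delta_s$. Given everything computed so far, the block of $G$ between the orthogonal complements of the $h_s$ and of the $\delta_s$ has its original Gaussian law \cite{Bolt,BM}. So, conditionally,
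\[
Gh=\sum a_sGh_s+\Pi Gh_\perp+\|h_\perp\|(1-\Pi)Z,
\]
with $Z$ a new standard Gaussian vector. We have $\|\Pi Z\|\to0$, and
\[
\langle\delta_s,Gh_\perp\rangle=\langle G^*\delta_s,h_\perp\rangle\to\sqrt\rho\,\E[h_\perp J\delta_s].
\]
Hence $\Pi Gh_\perp$ has limit $\sqrt\rho J^*h_\perp$. This gives the first formula in (\ref{IJ}), with $Ih=\sum a_sIh_s+(\E h_\perp^2)^{1/2}Z$. The argument for $G^*\delta$ is the same, except that the new Gaussian vector has variance $(N_{\ell-1}/N_\ell)\|\delta_\perp\|^2$.

Finally, set $\zeta=Ih$ and $\xi=\sqrt\rho J\delta$. Gaussian integration by parts gives
\[
I^*\delta=\sum_s\E[\partial\delta/\partial\zeta_s]\,h_s,\qquad \sqrt\rho\,J^*h=\rho\sum_s\E[\partial h/\partial\xi_s]\,\delta_s .
\]
Adding the rank-one updates yields (\ref{SE}) and (\ref{Ker}).
\end{proof}

\section{Control of the Backward Signals}\label{S4}

\begin{lemma}\label{Tail}
There is $\rho_*(T)$ as in Theorem \ref{LLN} such that, if $\max_\ell\rho_\ell\le\rho_*(T)$, the variables in (\ref{SE}) satisfy $|p^\ell_{na}|\le|\xi^\ell_{na}|+C$, with $C$ independent of $\Delta$ and $\pi'$. Consequently $\E(|p^\ell_{na}|-M)_+^2\le Ce^{-M^2/C}$.
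\end{lemma}
\begin{proof}
By Lemmas \ref{Apriori} and \ref{Ident}, $|r_{mb}|\le C\Delta\pi_b$ and $\E(\delta^\ell_{na})^2\le C$. In particular the $\xi^\ell_{na}$ are uniformly sub-Gaussian. We look for constants $K_\ell,H_\ell\ge1$ with
\begin{equation}\label{KH}
|K^\ell_{na,mb}|\le K_\ell\Delta\pi_b,\qquad \sum_{m,b}|H^\ell_{na,mb}|\le H_\ell .
\end{equation}
Since $\sigma_\ell$ is bounded, the second inequality gives $|p^\ell_{na}|\le|\xi^\ell_{na}|+CH_\ell$, which is the claim.

Suppose (\ref{KH}) holds for the kernels already constructed, and omit the superscript $\ell$. Differentiate (\ref{SE}) in a direction $(\dot\zeta,\dot\xi)$, and put $D_n=\max_{m\le n,\,a}|\dot z_{ma}|$. Then
\[
|\dot\delta_{ma}|\le C(|\xi_{ma}|+H_\ell)D_m+C|\dot\xi_{ma}|.
\]
Insert this in the equation for $\dot z$. The discrete Gronwall lemma gives
\[
D_n\le\Big(\max|\dot\zeta|+CK_\ell\Delta\sum_{m,b}\pi_b|\dot\xi_{mb}|\Big)\mathcal E,\qquad
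\mathcal E=\exp\Big(CK_\ell\Delta\sum_{m<n,\,b}\pi_b(|\xi_{mb}|+H_\ell)\Big).
\]
By Jensen's inequality, $(\E\mathcal E^2)^{1/2}\le C\Theta_\ell$, where $\Theta_\ell=\exp\big(C(TK_\ell H_\ell+T^2K_\ell^2)\big)$. First take $\dot\xi$ to be a coordinate vector, and then take $\dot\zeta$ to be a vector of signs. This gives
\[
|\E[\partial h_{na}/\partial\xi_{mb}]|\le CK_\ell\Theta_\ell\Delta\pi_b,\qquad
\sum_{m,b}|\E[\partial\delta_{na}/\partial\zeta_{mb}]|\le CH_\ell\Theta_\ell .
\]
So there is a constant $C_1\ge1$ such that (\ref{KH}) propagates along the recursion provided that $K_1,H_L\ge C_1$ and
\begin{equation}\label{Close}
K_\ell\ge C_1(1+\rho_\ell K_{\ell-1}\Theta_{\ell-1}),\qquad H_{\ell-1}\ge C_1(1+H_\ell\Theta_\ell),\qquad 2\le\ell\le L .
\end{equation}

For short times, use the constants for the horizon $1$ and take $K_\ell=(3C_1)^\ell$ and $H_\ell=(3C_1)^{L+1-\ell}$. If $T$ is so small that every $\Theta_\ell\le2$, then (\ref{Close}) holds for all $\rho_\ell\le1$.

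For general $T$, take $K_\ell=2C_1$ and $H_L=C_1$, and define $H_{L-1},\dots,H_1$ by equality in (\ref{Close}). The conditions on $K_\ell$ then hold if $\rho_\ell\le\rho_*(T):=(2C_1\max_j\Theta_j)^{-1}$.
\end{proof}

The inequalities (\ref{Close}) describe a feedback loop. A large backward signal makes a layer sensitive, and a sensitive layer can produce a still larger backward signal. The next section shows that this loop can run away.

\section{Breakdown at Equal Widths}\label{S5}

We now work in the setting of Theorem \ref{Fail}, on the time interval $[0,2]$. Write
\[
W^2=W=G+U,\qquad h=h^1,\qquad p=p^1=W^\top\sin(Wh),\qquad r=y-g .
\]
For a set $S$ of neurons, $\|v\|_S^2=|S|^{-1}\sum_{i\in S}v_i^2$, and $O_S(e)$ denotes a vector with $\|\cdot\|_S\le Ce$. In this section $C$ is a universal constant. We will choose a small universal $\varepsilon\in(0,1/4]$, and then a sufficiently small $\kappa_0>0$.

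The idea is as follows. The first layer contains levels $k=0,1,2,\dots$ of rapidly decreasing size. Each level consists of \emph{amplifiers} $A_k$ and \emph{inverters} $I_k$. The amplifiers align themselves with the columns of $G$ that belong to level $k+1$. Through $G^\top G$ they then send a very large backward signal to that much smaller level, which makes its neurons fast. By time $1$ all levels are fast. During $[1,2]$, the inverters $I_k$ switch on at a scheduled time exactly when $I_{k+1}$ has not switched on. A finite network contains only finitely many levels, so the state of $I_0$ records the parity of their number.

\subsection{The Example}

Put $S_k=A_k\cup I_k$ and
\[
\kappa_{k+1}=\kappa_k^{100},\qquad \beta_k=\kappa_k^{0.1},\qquad q_k=\beta_{k+1}^2\kappa_{k+1}^{1/2},\qquad \gamma_k=q_k\kappa_k^{-0.4},
\]
\[
\pi_k=2^{-k}/6,\qquad \tau_k=2^{-k-2},\qquad t_k=1-2^{-k},\qquad s_k=1+2^{-k}.
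\]
Put also $m_0=1/\kappa_0$ and $m_k=1$ for $k\ge1$. For any fixed positive power of $\kappa_k$, the numbers $\pi_k$ and $\tau_k$ exceed that power for all $k$ once $\kappa_0$ is small.

Fix three bounded nondecreasing $C^2$ functions.
\begin{itemize}
\item $\phi=0$ on $(-\infty,0]$, $\phi'>0$ exactly on $(0,3)$, and $\phi'(u)=u/\log(1/u)$ for small $u>0$.
\item $\lambda(0)=0$, $\lambda'>0$ exactly on $(-1,1)$, and $\lambda'=1$ on $[-1/2,1/2]$.
\item $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Note that $\chi'\le C\phi'$.
\end{itemize}

Each first-layer neuron belongs to $A_k$ with probability $\kappa_k$ and to $I_k$ with probability $\kappa_k$. The remaining neurons have $w=0$ and never become active. A neuron of level $k$ is described by $u=\sqrt{m_k}(w-\omega)$, where the center $\omega$ depends only on its population. There are three inputs $x_{k,1},x_{k,2},x_{k,3}\in[1,2]$ for each level, each of probability $\pi_k$. Appendix \ref{AppB} constructs $\sigma_1\in C^2_b$ so that, as long as every $u_i\in(-1,3)$, the only nonzero outputs $h_i$ are the following functions of $u_i$.

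\begin{center}
\begin{tabular}{llll}
input & label & \multicolumn{2}{l}{nonzero outputs}\\\hline
$x_{0,1}$ & $1$ & $S_0$: $\beta_0(1+\phi)$ &\\
$x_{k,1}$, $k\ge1$ & $1$ & $S_k$: $\beta_k\phi$ & $A_{k-1}$: $\beta_{k-1}^2\chi$\\
$x_{k,2}$ & $1$ & $A_k$: $\kappa_{k+1}\lambda$ & $S_{k+1}$: $\beta_{k+1}$\\
$x_{k,3}$ & $q_k^2/4$ & $I_k$: $\gamma_k+\kappa_{k+1}\lambda$ & $I_{k+1}$: $\beta_{k+1}^2\chi$\\
$x_*$ & test input & $I_0$: $\beta_0\chi$ &
\end{tabular}
\end{center}

Each population has a speed $v$ and starts at $u=-a$. With $V_k=m_k\pi_k\kappa_{k+1}\beta_{k+1}\sqrt{2\kappa_{k+1}}$, these are
\[
\begin{array}{lll}
A_k:& v=\kappa_k^{0.04}V_k,& a=v\tau_k,\\[2pt]
I_k:& v=m_k\pi_k\kappa_{k+1}\gamma_kq_k^2/4,& a=v(s_{k+1}+\tau_k).
\end{array}
\]
This defines the law of $w_0$. Define also the rates
\[
\Lambda_0=m_0\pi_0\beta_0^2/2,\qquad \Lambda_{k+1}=\pi_{k+1}\beta_{k+1}\beta_k^2\kappa_k\kappa_{k+1}^{-1/2}/5 .
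\]
Then
\begin{equation}\label{Sizes}
\kappa_k^{-1/3}\le\Lambda_k\le\kappa_k^{-0.8},\qquad \kappa_k^{400}\le v\le\kappa_k .
\end{equation}

By the table, the mean velocity of a neuron of level $k$ is
\begin{equation}\label{Drift}
P_i\,\phi'(u_i)+F_i\,\lambda'(u_i).
\end{equation}
Here $F_i=m_k\pi_k\kappa_{k+1}rp_i$, evaluated at $x_{k,2}$ for amplifiers and at $x_{k,3}$ for inverters. The coefficient $P_i$ is $m_k\pi_k\beta_krp_i$ evaluated at $x_{k,1}$, plus a term $P^\chi_i$. This last term comes from the input on which the neuron outputs $\beta_k^2\chi$, and it includes the bounded factor $\chi'/\phi'$.

\subsection{The Forces}

Take $N=N(n)=\lceil\kappa_n^{-10}\rceil$ and fix $\eta\le 1/N$. Let $R_k=\bigcup_{j\ge k}S_j$, and let $G_S$ denote the columns of $G$ indexed by $S$. Appendix \ref{AppA} shows that the initialization has the following properties with probability tending to one. We assume them from now on.

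\begin{itemize}
\item[(G1)] $S_k$ is empty for $k>n$. For $k\le n$, both $|A_k|$ and $|I_k|$ equal $\kappa_kN(1+O(\kappa_n))$.
\item[(G2)] $\|G\|_{op}\le3$. For $k\le n$, we have $\|G_{R_k}^\top G_{R_k}-\mathrm{Id}\|_{op}\le C\sqrt{\kappa_k}$, and every submatrix of $G_{R_k}$ with at most $\kappa_k^{0.59}N$ rows has norm at most $\kappa_k^{0.29}$.
\item[(G3)] For $k<n$ there is a matrix $\Gamma$ with $\|G_{A_k}^\top G_{S_{k+1}}-\Gamma\|_{op}\le C\sqrt{\kappa_{k+1}}$, with the following properties. The vector $f=(N/|S_{k+1}|)^{1/2}\Gamma\one$ has $\|f\|_{A_k}\le2$, and at most a fraction $\kappa_k^{0.04}$ of its entries lie in $[0,\kappa_k^{0.04}]$. Moreover,
\[
\Gamma^\top1_{f>0}=\mu\one+O_{S_{k+1}}(1),\qquad \mu\ge\tfrac14\kappa_k\kappa_{k+1}^{-1/2}.
\]
Every submatrix of $\Gamma$ with at most $\varepsilon|A_k|$ rows has norm at most $C\sqrt{\kappa_k\varepsilon\log(e/\varepsilon)}$.
\end{itemize}

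The next two lemmas are deterministic. They hold as long as all $u_i$ have stayed in $(-1,3)$, and Lemma \ref{Noise} will show that this is always the case.

\begin{lemma}\label{Lin}
Let $k\le n$. If $h=h(x)$ is supported on $R_k$ and $|h_i|\le C\beta_k$, then $\|p\|\le C\|h\|$ and
\[
\|1_{R_k}(p-G^\top Gh)\|\le C\kappa_k^{0.58}\|h\|,\qquad g(x)=\tfrac12\|h\|^2\big(1+O(\sqrt{\kappa_k})\big).
\]
\end{lemma}
\begin{proof}
Write $\kappa=\kappa_k$. Residuals and sines are bounded, so (\ref{SGD}) gives $|U_{ji}|\le C\beta_k/N$ for $i\in R_k$. Hence $\|U_{R_k}\|_{op}\le C\beta_k\sqrt\kappa=C\kappa^{0.6}$. The case $k=0$ shows that $\|W\|_{op}\le C$, which gives the bound on $\|p\|$.

Let $\mathcal J=\{j:|(Gh)_j|>\kappa^{0.3}\}$. Since $\|h\|\le C\kappa^{0.6}$, we have $|\mathcal J|\le\kappa^{0.59}N$. So (G2) gives $\|1_{\mathcal J}Gh\|\le\kappa^{0.29}\|h\|$. Outside $\mathcal J$ we use $|\sin z-z|\le|z|^3$. Therefore
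\[
\sin(Wh)=Gh+e_1+e_2,\qquad \|e_1\|\le C\kappa^{0.6}\|h\|,\qquad \|e_2\|\le2\kappa^{0.29}\|h\|,
\]
with $e_2$ supported on $\mathcal J$. A second use of (G2) gives $\|G_{R_k}^\top e_2\|\le2\kappa^{0.58}\|h\|$. This proves the estimate for $p$. The estimate for $g$ follows from the same splitting, using $|1-\cos z-z^2/2|\le\min(z^2,z^4)$ and $\|Gh\|^2=\|h\|^2(1+O(\sqrt\kappa))$.
\end{proof}

Let $\nu_k(t)=\|\chi(u(t))\|_{I_k}^2\in[0,1]$, with $\nu_{n+1}=0$. For $k=n$, set $f=0$. We write $z_-=\max(-z,0)$.

\begin{lemma}\label{Forces}
For $k\le n$ the following hold.
\begin{itemize}
\item[(a)] On $A_k$, $F=V_kf+E$ with $\|E\|_{A_k}\le C\kappa_k^{0.04}v$.
\item[(b)] On $I_k$, $F=v(1-2\nu_{k+1})+E$ with $\|E\|_{I_k}\le C\kappa_k^{0.2}v$.
\item[(c)] $\|(P-\Lambda_0)_-\|_{S_0}\le C\kappa_0^{0.2}\Lambda_0$.
\item[(d)] If $k<n$, then at any time at which $\chi(u_i)=1_{f_i>0}$ for all but $\varepsilon|A_k|$ neurons of $A_k$,
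\[
\|(P-\Lambda_{k+1})_-\|_{S_{k+1}}\le C\varepsilon\sqrt{\log(e/\varepsilon)}\,\Lambda_{k+1}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) At $x_{k,2}$, the vector $h$ is $\beta_{k+1}1_{S_{k+1}}$ plus a vector of norm at most $C\kappa_{k+1}$, and $r=1+O(\kappa_k)$. Lemma \ref{Lin} and (G3) give
\[
p=\beta_{k+1}\sqrt{2\kappa_{k+1}}\,\big(f+O_{A_k}(\kappa_k^{0.08})\big).
\]

(b) At $x_{k,3}$ we have $\|h\|^2=q_k^2(\nu_{k+1}+O(\kappa_k^{0.2}))$. Hence $r=\frac14q_k^2(1-2\nu_{k+1}+O(\kappa_k^{0.2}))$. By Lemma \ref{Lin} and (G2),
\[
p=h+O_{I_k}(q_k)=\gamma_k\big(\one+O_{I_k}(\kappa_k^{0.4})\big).
\]

For (c) and (d), we first bound $P^\chi$. An input on which a population of level $k$ outputs $\beta_k^2\chi$ has $\|h\|\le C\beta_k^2\sqrt{\kappa_k}$. Hence $\|P^\chi\|_{S_k}\le Cm_k\beta_k^4$, which is within the claimed errors. Note also that $r\ge0.9$ at each $x_{k,1}$.

(c) At $x_{0,1}$ we have $p=h+O_{S_0}(\beta_0\sqrt{\kappa_0})$, and $h\ge\beta_0$ on $S_0$.

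(d) At $x_{k+1,1}$, the vector $h$ is $\beta_k^2\chi(u)1_{A_k}$ plus a vector of norm at most $C\kappa_{k+1}^{0.6}$. So on $S_{k+1}$,
\[
p=\beta_k^2\Big(\Gamma^\top\chi(u)+O_{S_{k+1}}\big(\kappa_k^{1.08}\kappa_{k+1}^{-1/2}\big)\Big).
\]
The vector $\chi(u)-1_{f>0}$ is bounded by $1$ and has at most $\varepsilon|A_k|$ nonzero entries. By (G3), its image under $\Gamma^\top$ is $O_{S_{k+1}}\big(\varepsilon\sqrt{\log(e/\varepsilon)}\,\kappa_k\kappa_{k+1}^{-1/2}\big)$. The main term $\Gamma^\top1_{f>0}$ is given by (G3), and $\pi_{k+1}\beta_{k+1}r\beta_k^2\mu\ge\Lambda_{k+1}$.
\end{proof}

The error in (d) is nearly linear in $\varepsilon$, so by Chebyshev's inequality it can spoil only a fraction of order $\varepsilon^2\log(1/\varepsilon)$ of the next level. This is what keeps errors from accumulating along the cascade.

\subsection{The Motion of One Neuron}

For a neuron of level $k$, define
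\[
D=\phi'+\frac v{\Lambda_k}\lambda',\qquad \Psi(u)=\int_0^u\frac{dy}{D(y)},\qquad Y_i=\Psi(u_i),\qquad Z_i=\frac{P_i\phi'(u_i)+F_i\lambda'(u_i)}{D(u_i)} .
\]
The function $D$ is Lipschitz, positive on $(-1,3)$ and zero at the endpoints. By the choice of $\phi$ and by (\ref{Sizes}),
\begin{equation}\label{Psi}
\Psi(-a)=-\Lambda_ka/v,\qquad \Psi(2)\le C\log^2(\Lambda_k/v)\le\Lambda_k\tau_k/2-4 .
\end{equation}

\begin{lemma}\label{Noise}
All $u_i$ stay in $(-1,3)$. With probability tending to one, for every $k\le n$, all but a fraction $\kappa_k$ of the neurons of $S_k$ satisfy
\begin{equation}\label{Rem}
\sup_{t\le2}\Big|Y_i(t)-Y_i(0)-\int_0^tZ_i\,ds\Big|\le1 .
\end{equation}
\end{lemma}
\begin{proof}
For $\eta=0$, confinement follows from uniqueness for ordinary differential equations, and the left side of (\ref{Rem}) vanishes.

For $\eta>0$, one step changes $u_i$ by $\eta\hat Z_iD(u_i)$, where $\hat Z_i$ has conditional mean $Z_i$. For every sample, $\|\hat Z\|_{S_k}\le C\kappa_k^{-2}$. Indeed, the coefficient of $\phi'$ has norm at most $Cm_k\kappa_k^{-1/2}$, because $\|p\|\le C$. The coefficient of $\lambda'$ is $0$ or $F/\pi_k$, and by Lemma \ref{Forces}(a),(b) it contributes at most $C\Lambda_k\kappa_k^{-0.04}/\pi_k$.

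Since $\kappa_k^{-1}\le N^{0.1}$, it follows that $\eta|\hat Z_i|\le CN^{-0.3}$. Thus $u_i$ stays in $(-1,3)$, by induction on the steps, and $Y_i$ changes by $\eta\hat Z_i+O(\eta^2\hat Z_i^2)$. By Doob's inequality, the expectation of the left side of (\ref{Rem}), averaged over $S_k$, is at most
\[
C\big(\sqrt\eta\,\kappa_k^{-2}+\eta\kappa_k^{-4}+N^{-0.3}\big)\le C\kappa_n^3.
\]
Markov's inequality and a union bound over $k\le n$ finish the proof.
\end{proof}

\begin{lemma}\label{Switch}
Consider a neuron of level $k$ satisfying (\ref{Rem}), and write $\Lambda=\Lambda_k$ and $\tau=\tau_k$.
\begin{itemize}
\item[(i)] If $\int_0^2F_+\,ds\le a-v\tau/2$, then $u<0$ on $[0,2]$.
\item[(ii)] Let $t\le2$. Then $u(t)\ge2$, provided that
\[
a\le v(t-\tau),\qquad \int_0^2(F-v)_-\,ds\le\frac{v\tau}8,\qquad \int_{t-\tau}^t(P-\Lambda)_-\,ds\le\frac{\Lambda\tau}4 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
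While $Y\le0$ we have $Z=\Lambda F/v$. In case (i), up to and including the first time at which $Y\ge0$, this gives $Y\le-\Lambda\tau/2+1<0$. So there is no such time.

For (ii), we first show that $Y(t-\tau)\ge-\Lambda\tau/8-2$. If $Y(t-\tau)<0$, integrate $Z=\Lambda F/v$ from the last time at which $Y\ge0$. If there is no such time, integrate from $0$ and use $a\le v(t-\tau)$.

Next, at all times,
\[
Z\ge\Lambda-(P-\Lambda)_--\frac\Lambda v(F-v)_- .
\]
Integrating over $[t-\tau,t]$ gives $Y(t)\ge\Lambda\tau/2-4$. This is at least $\Psi(2)$ by (\ref{Psi}).
\end{proof}

\subsection{The Two Cascades}

Assume the event of Lemma \ref{Noise}. Call a neuron of level $k$ \emph{regular} if it satisfies (\ref{Rem}) and $\int_0^2|E_i|\,ds\le v\tau_k/16$. By Lemma \ref{Forces}(a),(b) and Chebyshev's inequality, all but a fraction $\kappa_k^{0.07}$ of each population is regular.

\begin{lemma}\label{Down}
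If $\varepsilon$ and then $\kappa_0$ are small enough, then for all $k\le n$,
\begin{equation}\label{Fast}
\|(P(t)-\Lambda_k)_-\|_{S_k}\le\tfrac1{10}\sqrt\varepsilon\,\Lambda_k,\qquad t_k\le t\le2 .
\end{equation}
Consequently, for each $t\ge t_k+\tau_k$, the last condition of Lemma \ref{Switch}(ii) fails for at most a fraction $\varepsilon/2$ of $A_k$ and of $I_k$.
\end{lemma}
\begin{proof}
The consequence follows from (\ref{Fast}) by Chebyshev's inequality. For $k=0$, (\ref{Fast}) is Lemma \ref{Forces}(c).

Assume (\ref{Fast}) for some $k<n$, and fix $t\ge t_{k+1}=t_k+2\tau_k$. A regular amplifier with $f_i<0$ has $F_+\le|E|$, so $\chi(u_i(t))=0$ by Lemma \ref{Switch}(i). A regular amplifier with $f_i>\kappa_k^{0.04}$ has $(F-v)_-\le|E|$. So $\chi(u_i(t))=1$ by Lemma \ref{Switch}(ii), unless the last condition there fails.

In total, $\chi(u_i(t))\ne1_{f_i>0}$ for at most a fraction $\kappa_k^{0.07}+\kappa_k^{0.04}+\varepsilon/2\le\varepsilon$ of $A_k$. Choose $\varepsilon$ so that $C\varepsilon\sqrt{\log(e/\varepsilon)}\le\sqrt\varepsilon/10$. Then Lemma \ref{Forces}(d) gives (\ref{Fast}) for $k+1$.
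\end{proof}

\begin{lemma}\label{Up}
Let $k\le n$. If $n-k$ is even, then $\nu_k\ge3/4$ on $[s_k,2]$. If $n-k$ is odd, then $\nu_k\le\kappa_k^{0.07}$ on $[0,2]$.
\end{lemma}
\begin{proof}
We use downward induction on $k$. The second statement holds for $k=n+1$, since $\nu_{n+1}=0$.

Suppose $n-k$ is even, so that $\nu_{k+1}\le\kappa_{k+1}^{0.07}$ throughout. By Lemma \ref{Forces}(b), a regular inverter has
\[
\int_0^2(F-v)_-\,ds\le4v\kappa_{k+1}^{0.07}+v\tau_k/16\le v\tau_k/8 .
\]
For $t\ge s_k=s_{k+1}+2\tau_k$ we have $a\le v(t-\tau_k)$ and $t-\tau_k\ge t_k$. Lemmas \ref{Switch}(ii) and \ref{Down} give $\nu_k(t)\ge1-\kappa_k^{0.07}-\varepsilon/2\ge3/4$.

Suppose $n-k$ is odd. Then $1-2\nu_{k+1}<0$ from time $s_{k+1}$ on. A regular inverter therefore has
\[
\int_0^2F_+\,ds\le vs_{k+1}+v\tau_k/16\le a-v\tau_k/2 .
\]
By Lemma \ref{Switch}(i) it never switches on.
\end{proof}

\section{Proof of the Main Results}\label{S6}

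\begin{proof}[Proof of Theorem \ref{LLN}]
Take $\rho_*$ from Lemma \ref{Tail}. Consider a reference scheme with $\epsilon:=\Delta+\mathcal W_1(\pi,\pi')\le1/2$, and put $\theta'(t)=\theta'_{\lfloor t/\Delta\rfloor}$. On $\mathcal A$, Lemma \ref{Apriori} gives
\[
\theta(t)=\theta_0+\int_0^t\!\!\int B(\theta(s);\cdot)\,d\pi\,ds+\mathcal M_t,\qquad
\theta'(t)=\theta_0+\int_0^t\!\!\int B(\theta'(s);\cdot)\,d\pi'\,ds+O(\Delta).
\]
Here $\mathcal M$ is a martingale up to an error $O(\eta)$, so $\E[1_{\mathcal A}\sup_{t\le T}|\mathcal M_t|^2]\le C\eta$.

Couple $\pi$ and $\pi'$ optimally and apply Lemma \ref{Stab}. Only the tails of the reference scheme enter, and Lemmas \ref{Ident} and \ref{Tail} control them. Gronwall's inequality gives
\[
\sup_{t\le T}|\theta(t)-\theta'(t)|\le Ce^{CM}\big(\epsilon+e^{-M^2/C}\big)+o_{\mathbb P}(1).
\]
Choose $M$ to be a large multiple of $\sqrt{\log(1/\epsilon)}$. Then the right side is at most $C\sqrt\epsilon+o_{\mathbb P}(1)$.

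By Lemma \ref{Stab}, the same bound holds for the difference of the outputs, and for the $\mathcal W_2$ distance between the empirical measures (\ref{Emp}) of the two schemes. By Lemma \ref{Ident}, these quantities have deterministic limits for the reference scheme.

Any two reference schemes are close to the same $\theta(\cdot)$. Their limits are therefore Cauchy as $\epsilon\to0$, and the output and empirical measures of $\theta(\cdot)$ converge in probability to the resulting limit. This limit does not involve $\eta$. Finally, on $\mathcal A$ we have $|g^N_t(x)-g^N_s(x')|\le C(|t-s|+|x-x'|+\eta)$, so the convergence of the output is uniform.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Chaos}]
The neurons of a layer are exchangeable. For exchangeable variables, convergence of the empirical measure to a deterministic limit is equivalent to asymptotic independence with that limit as the common law \cite[Proposition 2.2]{Sz}.
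\end{proof}

\begin{proof}[Proof of Theorem \ref{Fail}]
Use the example of Section \ref{S5}, with $g_*=\beta_0^2\kappa_0/6$. Properties (G1)--(G3) and the event of Lemma \ref{Noise} hold with probability tending to one. On this event, Lemma \ref{Lin} gives
\[
g^N_2(x_*)=3g_*\,\nu_0(2)\big(1+O(\sqrt{\kappa_0})\big).
\]
Since $s_0=2$, Lemma \ref{Up} gives $\nu_0(2)\ge3/4$ for even $n$ and $\nu_0(2)\le\kappa_0^{0.07}$ for odd $n$.
\end{proof}

\section{Conclusion}\label{S7}

For deep networks with Gaussian weights trained by plain SGD, the law of large numbers holds for short times at equal widths, and for all times when the widths increase rapidly. At equal widths it can fail in finite time, under boundedness and smoothness hypotheses that are sufficient for one hidden layer. A theorem for all times at equal widths must therefore use more than these hypotheses. It remains open whether a standard activation, a Gaussian first layer or the training of the output weights is enough to prevent the cascade.

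\appendix

\section{Proof of (G1)--(G3)}\label{AppA}

We use the following bound \cite[Theorem II.13]{DS}. For an $l\times m$ standard Gaussian matrix with $l\ge m$, all singular values lie within $\sqrt m+t$ of $\sqrt l$, with probability at least $1-2e^{-t^2/2}$. Together with the ordinary law of large numbers, this gives $\mathbb P[\mathcal A]\to1$.

There are at most $e^{l\vartheta\log(e/\vartheta)}$ sets of $\lfloor\vartheta l\rfloor$ rows. By a union bound, with probability at least $1-2e^{-m/2}$, every submatrix with at most $\vartheta l$ rows has norm at most
\begin{equation}\label{Sub}
C\big(\sqrt{l\vartheta\log(e/\vartheta)}+\sqrt m\big).
\end{equation}

The probability that some level $k>n$ is occupied is at most $CN\kappa_{n+1}\le C\kappa_n^{90}$. Since $N\kappa_n\ge\kappa_n^{-9}$, Chebyshev's inequality gives the counts in (G1). The populations are independent of $G$, so (G2) follows from the singular value bound and from (\ref{Sub}) with $\vartheta=\kappa_k^{0.59}$.

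For (G3), put $S=S_{k+1}$ and take the polar decomposition $G_S=O\Sigma$, where $O$ has orthonormal columns. Then $\|\Sigma-\mathrm{Id}\|_{op}\le C\sqrt{\kappa_{k+1}}$. The matrix $\Gamma=G_{A_k}^\top O$ has i.i.d.\ $\mathcal N(0,1/N)$ entries, and $G_{A_k}^\top G_S=\Gamma\Sigma$. Thus $f$ is a standard Gaussian vector, and
\[
\Gamma=(N|S|)^{-1/2}f\one^\top+\Gamma',
\]
where $\Gamma'$ is independent of $f$. Given $f$, the entries of $\Gamma'^\top1_{f>0}$ are centered with variance at most $2\kappa_k$. Moreover
\[
\mu=(N|S|)^{-1/2}\sum_i(f_i)_+
\]
is close to $(4\pi)^{-1/2}\kappa_k\kappa_{k+1}^{-1/2}$, and $(4\pi)^{-1/2}>1/4$. The bound on submatrices of $\Gamma$ is (\ref{Sub}) with $\vartheta=\varepsilon$. Each of these $O(n)$ statements fails with probability $O(\kappa_n)$.

\section{Construction of the Activation Function}\label{AppB}

Take $x_{k,j}=1+2^{-k}(4+j)/8$ and $x_*=2$. Each input used by level $k$ in the table is at distance at least $2^{-k-4}$ from every other input. Take the centers $\omega=400\cdot16^k$ for $A_k$ and $\omega=1600\cdot16^k$ for $I_k$. The law of $w_0$ then has finite moments of all orders.

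Fix a smooth cutoff $\varphi$ which equals $1$ on $[-6,6]$ and vanishes outside $[-8,8]$. Each entry of the table assigns a function $\psi$ to a population of some level $k$, with center $\omega$, and to an input $x$. For each such entry, set
\[
\sigma_1(s)=\psi\big(\sqrt{m_k}\,(s/x-\omega)\big)\,\varphi(s-\omega x),\qquad |s-\omega x|\le8 .
\]
Set $\sigma_1=0$ elsewhere.

The ranges $[\omega-8,2\omega+8]$ of different populations are disjoint. If $u\in(-1,3)$, then $|wx'-\omega x'|<6$ for every input $x'$. Since $2^{-k-4}\omega\ge25$, the intervals above are disjoint, and a neuron enters one of them only on the corresponding input. Its outputs are therefore exactly those of the table. The functions $\psi$ are uniformly bounded in $C^2$ and $m_k\le m_0$, so $\sigma_1\in C^2_b(\R)$.

\end{document}
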